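# On the digits of consecutive terms of a linear recurrence

Claude

*Autonomous unpublished manuscript*

*Beyond Stewart's bound, with an application to a question of Bugeaud and Nguyen*

**Abstract.** In 1980 Stewart [S] showed that the $n$-th Fibonacci number, and more generally the $n$-th term of a recurrence with a suitable dominant root, has $\gg\log n/\log\log n$ nonzero digits in a given base. We prove (Thm. 1) that, if the dominant root is simple and irrational, then for *every* large $n$ the $n$-th and $(n+1)$-th terms have together $\gg(\log n)^2/\log\log n$ nonzero digits. We obtain the same bound for the numerator and denominator of the $n$-th convergent to any real algebraic irrational (Thm. 2). This gives, for the pair, an effective rate of the kind asked for by Bugeaud and Nguyen. Both results follow from an effective lower bound for linear forms with algebraic coefficients at integers with few digits.

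## §1. Introduction

Fix an integer $b\ge2$ and let $s(x)$ be the number of nonzero digits of $|x|$ in base $b$. By means of linear forms in logarithms, Stewart [S] proved that *if a linear recurrence of integers $(u_n)$ has a dominant root multiplicatively independent of $b$, then*
$$s(u_n)>\frac{\log n}{\log\log n+C}-1$$
*for all large $n$.* The expected order of magnitude is $n$. There are other proofs and extensions (see for instance [BK]), but we know of no published bound, valid for all large $n$, which grows faster than $\log n$. The reason lies in the method: one shows that the distances of successive nonzero digits from the leading one have a small ratio, and even a bounded ratio accounts for only $O(\log n)$ digits.

We show here that this logarithmic barrier can be passed as soon as two terms are considered together.

**Theorem 1.** *Let $(u_n)$ be a linear recurrence of integers whose minimal polynomial has a unique root of maximal modulus, and suppose that this root is simple and irrational. There are effectively computable $c>0$ and $n_0$ such that*
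$$s(u_n)+s(u_m)\ge c\,\frac{(\log n)^2}{\log\log n}$$
*whenever $n\ge n_0$ and $n<m\le n+\sqrt n$.*

This applies to any two consecutive Fibonacci numbers of large index, with no exceptional set. The example $u_n=b^n+1$ shows that some condition on the root is needed. Other recurrences are treated in the Appendix.

A related problem concerns the convergents $p_n/q_n$ to a real algebraic irrational $\xi$. Bugeaud and Nguyen [BN, Question B] asked whether the number of nonzero digits of $q_n$ tends to infinity, and how rapidly. They deduced from the Subspace Theorem that $s(p_n)$ and $s(q_n)$ tend to infinity, without any rate, and remarked that an effective version appears very difficult outside the quadratic case. For the sum $s(p_n)+s(q_n)$ we obtain an effective rate in every degree.

**Theorem 2.** *Let $\xi$ be a real algebraic irrational. There are effectively computable $c>0$ and $q_0$ such that all integers $p,q$ with $q\ge q_0$ and $|q\xi-p|\le1$ satisfy*
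$$s(p)+s(q)\ge c\,\frac{(\log\log q)^2}{\log\log\log q}.$$
*In particular $s(p_n)+s(q_n)\gg(\log n)^2/\log\log n$ for large $n$.*

Both theorems are statements about pairs. We do not improve Stewart's bound for one prescribed term $u_n$, and we do not obtain a rate for $s(q_n)$ alone.

The method also gives a transcendence criterion.

**Theorem 3.** *Let $\mathcal A$ be a set of positive integers such that*
$$\liminf_{N\to\infty}\ \#(\mathcal A\cap[1,N])\cdot\frac{\log\log N}{(\log N)^2}=0.$$
*Consider the numbers $\sum_{n\in\mathcal A}a_nb^{-n}$, where $(a_n)$ is a bounded sequence of integers. If finitely many such numbers are linearly independent over $\mathbf Q$, they are linearly independent over $\overline{\mathbf Q}$. In particular, a quotient of two nonzero such numbers is rational or transcendental.*

One may take $\mathcal A=\{\lfloor\exp(j^\eta)\rfloor:j\ge1\}$ with any $\eta>1/2$. Series with geometrically growing exponents are accessible to the Subspace Theorem [CZ]. For a single series, rather than a quotient, Bugeaud and Evertse [BE] reached $\eta>2/3$. Much denser sets are allowed for a single series with nonnegative digits [BBCP], or under arithmetic conditions on the minimal polynomial [K].

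The three theorems come from one inequality, which is best stated with signed digits.

**Definition.** The *weight* $w(x)$ of an integer $x$ is the least number of terms in a representation $x=\pm b^{e_1}\pm\dots\pm b^{e_w}$, where the $e_i\ge0$ are integers, not necessarily distinct.

Thus $w(x)\le(b-1)s(x)$ and $w(x+y)\le w(x)+w(y)$.

**Main Theorem.** *For every $d\ge1$ there are effectively computable $c>0$ and $T_0$, depending only on $b$ and $d$, with the following property. Let $\xi_1,\dots,\xi_r\in\mathbf C$ be linearly independent over $\mathbf Q$ and generate a number field of degree $d$. Let $h\ge1$ bound their absolute logarithmic Weil heights. If $T\ge T_0$ and if integers $x_1,\dots,x_r$, not all zero, satisfy*
$$|\xi_1x_1+\dots+\xi_rx_r|\le\exp(-hT)\max_i|x_i|,\tag{1.1}$$
*then*
$$w(x_1)+\dots+w(x_r)\ge c\,\frac{(\log T)^2}{\log\log T}.$$

For example, let $\xi$ be an irrational of degree $d$ and height at most $h$, and put $K=w(p)+w(q)$. Then, whatever the size of $q\neq0$,
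$$\Big|\xi-\frac pq\Big|\ge\exp\Big(-h\exp\big(C\sqrt{K\log 2K}\big)\Big),\qquad C=C(b,d).$$
Liouville's inequality, applied to truncations, gives this only with $K$ in place of $\sqrt{K\log2K}$ (see Lemma 5).

Since (1.1) is homogeneous, we may apply the Main Theorem to the integers $(b-1)x_i$. If $x$ has $t$ digit changes, then $w((b-1)x)\le(b-1)(t+2)$. So Theorems 1 and 2 hold for digit changes as well.

The proof uses neither linear forms in logarithms nor the Subspace Theorem. Suppose that few nonzero digits occur in some range of positions. We treat all the earlier digits together as $r$ unknowns. The norm of the linear form then splits into exact polynomial equations in these unknowns. By moving the positions in the range slightly, we transfer the equations to a function field, where differentiation gives a contradiction. Because the earlier digits play no role, the argument can be repeated in many disjoint ranges, and this produces the second factor $\log T$.

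## §2. Proofs

We write $|\mathbf z|$ for the maximum norm of a vector. The *length* $\|P\|$ of a polynomial is the sum of the absolute values of its coefficients. We denote by $\Omega$ the algebraically closed field of Puiseux series in $X$ over $\mathbf C$, and by $\operatorname{ord}$ its valuation, with $\operatorname{ord}X=1$.

If $\mathcal K\subset\Omega$ is a finite extension of $\mathbf C(X)$ and $f\in\mathcal K$, we let $\deg f$ be the number of poles of $f$ in $\mathcal K$, counted with multiplicity. It is $0$ for constant $f$ and $[\mathcal K:\mathbf C(f)]$ otherwise. The degree of a sum, product or quotient is at most the sum of the degrees, and
$$|\operatorname{ord}f|\le\deg f\qquad(f\ne0).\tag{2.1}$$

The first lemma is the familiar principle of cutting a lacunary sum at its gaps, as in [L] and [BBCP]. Let integers $\mu_u$ be indexed by a finite set, and let $G\ge1$. We put two indices in the same *block of step $G$* if they are joined by a chain of indices along which $\mu$ changes by at most $G$ at each step.

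**Lemma 1.** *Let $\gamma_u,\mu_u,G,M_0$ be integers with $G\ge1$ and*
$$\sum_u|\gamma_u|\le b^{G-1},\qquad\Big|\sum_u\gamma_ub^{-\mu_u}\Big|\le b^{-M_0}.$$
*Then $\sum_{u\in C}\gamma_ub^{-\mu_u}=0$ for every block $C$ of step $G$ on which $\mu_u<M_0$ throughout. If the whole sum vanishes, this holds for every block.*

*Proof.* Let $\mu<M_0$ be the largest value of $\mu_u$ on $C$. The terms with $\mu_u>\mu$ have $\mu_u\ge\mu+G+1$, so they contribute at most $b^{-\mu-2}$. The sum of the terms with $\mu_u\le\mu$ therefore has absolute value at most $b^{-\mu-1}+b^{-\mu-2}<b^{-\mu}$. It lies in $b^{-\mu}\mathbf Z$, so it is zero. The same holds for the preceding block, if there is one, and we subtract. For the last assertion take $M_0$ large. ∎

Next we draw a curve through a point whose coordinates are powers of $b$, preserving all small polynomial relations. The linear algebra is of the kind used for rectification in additive number theory [BLR].

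**Lemma 2.** *Let $\ell,\Delta,G$ be positive integers, let $\mathbf m\in\mathbf Z^\ell$, and put $y_j=b^{-m_j}$. There is $\boldsymbol\nu\in\mathbf Z^\ell$ with*
$$|\boldsymbol\nu-\mathbf m|\le2\ell(2\Delta)^\ell G$$
*such that every $P\in\mathbf Z[Y_1,\dots,Y_\ell]$ of degree $\le\Delta$ and length $\le b^{G-1}$ satisfies*
$$P(y_1,\dots,y_\ell)=0\iff P(y_1X^{\nu_1},\dots,y_\ell X^{\nu_\ell})=0\ \text{ in }\mathbf Q(X).$$

*Proof.* Let $\mathcal E$ be the set of $\mathbf e\in\mathbf Z^\ell$ with $\sum|e_j|\le2\Delta$ and $|\mathbf e\cdot\mathbf m|\le G$. We first find $\boldsymbol\nu$ orthogonal to $\mathcal E$. If $\mathcal E=\{0\}$, take $\boldsymbol\nu=\mathbf m$.

Otherwise let $Q$ be a matrix whose $\rho$ rows form a maximal linearly independent subset of $\mathcal E$. After renumbering the coordinates, $Q=(Q_1\,|\,Q_2)$ with $\delta=\det Q_1\ne0$. We split vectors accordingly, as $\mathbf m=(\mathbf m',\mathbf m'')$. We have $|\delta|\le(2\Delta)^\rho$, and the cofactors of $Q_1$ are at most $(2\Delta)^{\rho-1}$ in absolute value.

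Choose $\boldsymbol\nu''\in\delta\mathbf Z^{\ell-\rho}$ with $|\boldsymbol\nu''-\mathbf m''|<|\delta|$, and put $\boldsymbol\nu'=-Q_1^{-1}Q_2\boldsymbol\nu''$. Then $\boldsymbol\nu$ is integral and $Q\boldsymbol\nu=0$. Moreover
$$\boldsymbol\nu'-\mathbf m'=-Q_1^{-1}\big(Q\mathbf m+Q_2(\boldsymbol\nu''-\mathbf m'')\big),$$
whence $|\boldsymbol\nu'-\mathbf m'|\le\rho(2\Delta)^{\rho-1}(G+2\Delta)\le2\ell(2\Delta)^\ell G$.

Now let $P=\sum\gamma_{\mathbf u}\mathbf Y^{\mathbf u}$ vanish at $\mathbf y$. By Lemma 1, with $\mu_{\mathbf u}=\mathbf u\cdot\mathbf m$, the sum of the $\gamma_{\mathbf u}\mathbf y^{\mathbf u}$ over each block of step $G$ is zero. Successive indices in a chain differ by an element of $\mathcal E$, so $\mathbf u\cdot\boldsymbol\nu$ is constant on each block. This proves one implication. For the other, put $X=1$. ∎

We shall need elimination theory, but only in a bounded number of unknowns. Fix $r,d$ and put $t=\binom{r+d}d$. By a *system* we mean a $t$-tuple of polynomials of degree $\le d$ in $\mathbf Z=(Z_1,\dots,Z_r)$. We identify a system with the vector $\gamma$ of its $t^2$ coefficients, and write $\Gamma$ for a corresponding vector of variables.

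**Lemma 3.** *From $r$ and $d$ one can compute a finite set $\mathcal P$ of integer polynomials in $\Gamma$ and a finite set $\mathcal R$ of integer polynomials in $(\Gamma,V)$ such that the following holds for all systems $\gamma$ over $\Omega$.*

*(i) Whether $\gamma$ has a common zero in $\Omega^r$ depends only on which $P\in\mathcal P$ vanish at $\gamma$.*

*(ii) If it has a common zero, then it has one each of whose coordinates is a root of a nonzero polynomial $R(\gamma,V)$ with $R\in\mathcal R$.*

*Proof.* The theory of algebraically closed fields of characteristic zero is complete and decidable, and admits effective elimination of quantifiers (see [M, Chapters 2 and 3]). This gives (i).

For a given finite $\mathcal R$, assertion (ii) is a first-order sentence, and it remains true when $\mathcal R$ is enlarged. Suppose it were false for every $\mathcal R$. By the compactness theorem, there would be a system $\gamma$, over some algebraically closed field of characteristic zero, having a zero but no zero algebraic over $\mathbf Q(\gamma)$. This contradicts the Nullstellensatz. So a suitable $\mathcal R$ exists, and by decidability it can be found by search. ∎

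The last auxiliary result says that an algebraic function can be very close to a polynomial with few terms only for a trivial reason. Statements of this type are known (compare [Z]), and we prove the version that we need.

**Lemma 4.** *Let $f\in\Omega$ satisfy $R(X,f)=0$, where $R\in\mathbf C[X,V]$ is irreducible, of degree $\delta_X$ in $X$ and $\delta_V$ in $V$. Let $g\in\mathbf C[X]$ have at most $k$ terms, where $k\ge1$. If*
$$\operatorname{ord}(f-g)\ge\mu>9k\delta_X\delta_V,$$
*then no exponent of $g$ lies in the open interval $(\delta_X,\mu)$.*

*Proof.* Let $g_0$ be the sum of the terms of $g$ of degree $<\mu$. If $f=g_0$, then $R$ is proportional to $V-g_0(X)$, and the conclusion follows. Suppose then that $f\neq g_0$, and put $\mu'=\operatorname{ord}(f-g_0)\ge\mu$.

Let $\theta=X\,d/dX$ and $\mathcal D=\prod(\theta-\nu)$, where $\nu$ runs over the exponents of $g_0$. This operator kills $g_0$ and multiplies $X^{\mu'}$ by a nonzero constant. Hence $\mathcal Df\ne0$ and $\operatorname{ord}\mathcal Df=\mu'$.

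We use subscripts $X,V$ on polynomials for partial derivatives. From $\theta f=-XR_X/R_V$ we get by induction
$$\theta^if=P_i(X,f)/R_V(X,f)^{2i},$$
where $P_0=V$ and
$$P_{i+1}=X\big((P_i)_XR_V-(P_i)_VR_X\big)R_V-2iXP_i\,(R_{VX}R_V-R_{VV}R_X).$$
Thus $P_i$ has degree at most $2i\delta_X$ in $X$ and at most $2i\delta_V+1$ in $V$. It follows that $\mathcal Df=P(X,f)/R_V(X,f)^{2k}$, where $P$ obeys these bounds with $i=k$.

In the field $\mathbf C(X,f)$ we have $\deg X=\delta_V$ and $\deg f=\delta_X$. So the numerator has degree at most $4k\delta_X\delta_V+\delta_X$, and the denominator has degree at most $4k\delta_X\delta_V$. By (2.1), $\mu'\le9k\delta_X\delta_V$, a contradiction. ∎

We now assume the hypotheses of the Main Theorem, and note that $r\le d$. Until the end of its proof, all constants, including those implied by $\ll$ and $\asymp$, are effectively computable and depend only on $b$ and $d$.

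Let $D$ be the product of the leading coefficients of the minimal integer polynomials of the $\xi_i$. Then $D\le\exp(d^2h)$, and the form
$$L(\mathbf Z)=D\xi_1Z_1+\dots+D\xi_rZ_r$$
has algebraic integer coefficients. Let $L^\sigma$ be its $d$ conjugates. None of them vanishes at a nonzero rational vector. All conjugates of the $\xi_i$ have modulus at most $\exp(dh)$, so there is a positive integer $H\asymp h$ with $\|L^\sigma\|\le b^H$ for all $\sigma$. The norm form
$$F=\prod_\sigma L^\sigma$$
has integer coefficients, degree $d$, and length at most $b^{dH}$.

In a shortest representation of an integer as a sum of signed powers of $b$, each power occurs at most $b-1$ times, always with the same sign. Represent the $x_i$ in this way and divide $(x_1,\dots,x_r)$ by the largest power of $b$ that occurs. We obtain a vector
$$\mathbf v=\sum_{m\in\mathcal N}\mathbf a_mb^{-m}.$$
Here the $\mathbf a_m$ are integer vectors with $1\le|\mathbf a_m|\le b-1$, and $\mathcal N$ is a finite set of nonnegative integers with
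$$0\in\mathcal N,\qquad\#\mathcal N\le w(x_1)+\dots+w(x_r).$$
In any subsum the first term has larger norm than the sum of the others. Hence
$$\sum_{m\in J}\mathbf a_mb^{-m}\ne0\qquad\text{for }\emptyset\ne J\subset\mathcal N.\tag{2.2}$$

Put $N=\lfloor hT/(2\log b)\rfloor$, so that $N/H\asymp T$. If $T_0$ is large, (1.1) gives $|L(\mathbf v)|\le b^{-N}$. For an integer $n\ge0$, let $\mathbf v(n)$ be the sum of the terms of $\mathbf v$ with $m\le n$. Then $|\mathbf v(n)|\le b$ and $|\mathbf v-\mathbf v(n)|\le b^{-n}$. For $n\le N$ we therefore have $|L(\mathbf v(n))|\le b^{H+1-n}$, while the other conjugates are at most $b^{H+1}$ in modulus. Thus
$$|F(\mathbf v(n))|\le b^{2dH-n}\qquad(0\le n\le N).\tag{2.3}$$

The following is Liouville's inequality in this setting. By itself it gives only $\#\mathcal N\gg\log T$.

**Lemma 5.** *If $n\ge H$ is an integer and $4dn\le N$, then $\mathcal N$ meets $(n,4dn]$.*

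*Proof.* By (2.2), $b^{dn}F(\mathbf v(n))$ is a nonzero integer. If $\mathbf v(n)=\mathbf v(4dn)$, then (2.3) bounds its absolute value by $b^{dn+2dH-4dn}<1$, which is impossible. ∎

The main step is to show that a somewhat longer interval contains many elements of $\mathcal N$.

**Lemma 6.** *There are integers $A,B\ge4$, depending only on $b$ and $d$, with the following property. Let $k\ge2$ and $n$ be integers such that*
$$n\ge A^kH,\qquad M:=Bk^{d+1}n\le N.$$
*Then $\mathcal N$ has more than $k$ elements in $(n,M]$.*

*Proof.* Suppose that these elements are $m_1,\dots,m_\ell$, with $\ell\le k$. We take $B\ge4d$, so $\ell\ge1$ by Lemma 5. Put
$$\mathbf p=\mathbf v(n),\qquad y_j=b^{-m_j},\qquad\mathbf S(\mathbf Y)=\sum_{j=1}^\ell\mathbf a_{m_j}Y_j.$$
Then $\mathbf v(M)=\mathbf p+\mathbf S(\mathbf y)$.

*First step: exact equations.* Expand
$$F(\mathbf Z+\mathbf S(\mathbf Y))=\sum_{\mathbf u}F_{\mathbf u}(\mathbf Z)\mathbf Y^{\mathbf u}.$$
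The sum is over the monomials of degree $\le d$, of which there are at most $(2k)^d$. The $F_{\mathbf u}$ have integer coefficients and degree $\le d$. Each coordinate of $\mathbf Z+\mathbf S(\mathbf Y)$ has length at most $kb$, so
$$\sum_{\mathbf u}\|F_{\mathbf u}\|\le b^{dH}(kb)^d\le b^{d(H+k+1)}.\tag{2.4}$$
The numbers $\gamma_{\mathbf u}=b^{dn}F_{\mathbf u}(\mathbf p)$ are integers. Since $|\mathbf p|\le b$ and $n\ge4^kH\ge H+k+2$, we have $\sum|\gamma_{\mathbf u}|\le b^{2dn}$. Put
$$G=3dn,\qquad W=(2k)^dG,$$
and note that
$$M=\frac{B}{3d\,2^d}\,kW.\tag{2.5}$$
By (2.3),
$$\Big|\sum_{\mathbf u}\gamma_{\mathbf u}b^{-\mathbf u\cdot\mathbf m}\Big|=b^{dn}|F(\mathbf v(M))|\le b^{-(M-G)}.$$

Divide the indices $\mathbf u$ into blocks of step $G$ according to the values $\mathbf u\cdot\mathbf m$. Within a block these values differ by at most $W-G$. Call a block *low* if they are all $<M-G$. Then
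$$\mathbf u\cdot\mathbf m\ge M-W\quad\text{if }\mathbf u\text{ is not in a low block.}\tag{2.6}$$
For a low block $C$ put
$$E_C(\mathbf Z,\mathbf Y)=\sum_{\mathbf u\in C}F_{\mathbf u}(\mathbf Z)\mathbf Y^{\mathbf u}.$$
Lemma 1 gives
$$E_C(\mathbf p,\mathbf y)=0\quad\text{for every low block }C.\tag{2.7}$$

*Second step: transfer to a function field.* Choose a positive integer $\Delta_0\ll1$ such that all the polynomials supplied by Lemma 3 have total degree $\le\Delta_0$ and length $\le b^{\Delta_0}$. Any $t$ of the $E_C$, repetitions allowed, form a system $\gamma(\mathbf Y)$ whose coefficients are integer polynomials in $\mathbf Y$. By (2.4), for $P\in\mathcal P$ the polynomial $P(\gamma(\mathbf Y))$ has degree at most $\Delta=d\Delta_0$ and length at most $b^{G_0-1}$, where
$$G_0=1+\Delta_0+d\Delta_0(H+k+1)\ll kH.$$

Apply Lemma 2 with $\Delta$ and $G_0$, and write $\mathbf y(X)=(y_jX^{\nu_j})_j$. We fix $A$ so large that $2k(2\Delta)^kG_0\le A^kH$ for all $k\geq2$ and $H\ge1$. Then
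$$|\nu_j-m_j|\le n\qquad(1\le j\le\ell).\tag{2.8}$$
In particular all $\nu_j$ are positive.

The polynomials $E_C(\mathbf Z,\mathbf y(X))$ lie in a space of dimension $t$ over $\mathbf Q(X)$. Choose low blocks $C_1,\dots,C_t$ whose polynomials span all the others, and let $\gamma(\mathbf Y)$ be the corresponding system. (For large $B$, the block of $\mathbf u=0$ is low, by (2.5) and (2.6).) By (2.7), the system $\gamma(\mathbf y)$ has a zero. By Lemma 2, the same members of $\mathcal P$ vanish at $\gamma(\mathbf y)$ and at $\gamma(\mathbf y(X))$. So, by Lemma 3(i), the system $\gamma(\mathbf y(X))$ has a zero in $\Omega^r$.

By (2.8), the values $\mathbf u\cdot\boldsymbol\nu$ on one block differ by at most $W-G+2dn\le W$. After dividing each $E_{C_i}(\mathbf Z,\mathbf y(X))$ by a power of $X$, we may thus assume that its coefficients are polynomials in $X$ of degree $\le W$. Lemma 3(ii) now provides a zero $\mathbf z\in\Omega^r$ each of whose coordinates is a root of a nonzero polynomial in $\mathbf Q[X,V]$, of degree $\le\Delta_0W$ in $X$ and $\le\Delta_0$ in $V$. By the choice of the $C_i$,
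$$E_C(\mathbf z,\mathbf y(X))=0\quad\text{for every low block }C.\tag{2.9}$$
The field $\mathcal K=\mathbf C(X,z_1,\dots,z_r)$ has degree at most $\Delta_0^r$ over $\mathbf C(X)$. In this field a nonconstant $z_i$ satisfies
$$\deg z_i=[\mathcal K:\mathbf C(X,z_i)]\,[\mathbf C(X,z_i):\mathbf C(z_i)]\le\Delta_0^{r+1}W.\tag{2.10}$$

*Third step: the contradiction.* By (2.9), $F(\mathbf z+\mathbf S(\mathbf y(X)))$ is the sum of the terms $F_{\mathbf u}(\mathbf z)\mathbf y^{\mathbf u}X^{\mathbf u\cdot\boldsymbol\nu}$ with $\mathbf u$ outside the low blocks. By (2.6), (2.8), (2.10) and (2.1), each of these terms has order at least
$$M-W-dn-d\Delta_0^{r+1}W.$$
By (2.5), this is at least $M/2$ if $B$ is large. Since $F$ is the product of the $d$ forms $L^\sigma$, there is $\sigma$ such that
$$\operatorname{ord}(f-g)\ge\frac M{2d},\qquad\text{where}\quad f=-L^\sigma(\mathbf z),\quad g=\sum_{j=1}^\ell L^\sigma(\mathbf a_{m_j})\,y_jX^{\nu_j}.$$

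The polynomial $g$ has at most $k$ terms. Every $\nu_j$ is an exponent of $g$, even if some of the $\nu_j$ coincide. Indeed, the coefficient of $X^{\nu_j}$ is the value of $L^\sigma$ at a rational vector which is nonzero by (2.2).

By (2.10), $\deg f\ll W$ in $\mathcal K$. So the irreducible equation of $f$ has $\delta_X\le c_1W$ and $\delta_V\le c_1$, where $c_1$ is a positive integer not depending on $B$. By (2.5), for large $B$ we have $M/(2d)>9kc_1^2W$. Lemma 4 then shows that
$$\text{no }\nu_j\text{ lies in }\big(c_1W,\ M/(2d)\big).\tag{2.11}$$

Finally put $n'=c_1W+n$. Since $n\le W$, we may also suppose that $B$ is so large that $4dn'+n<M/(2d)$. By Lemma 5, $\mathcal N$ has an element in $(n',4dn']$, and it must be one of the $m_j$. By (2.8), the corresponding $\nu_j$ contradicts (2.11). ∎

*Proof of the Main Theorem.* Put
$$k=\Big\lfloor\frac{\log(N/H)}{2\log A}\Big\rfloor,\qquad n_i=A^kH\,(Bk^{d+1})^i\quad(i\ge0).$$
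For $T\ge T_0$ we have $k\ge2$ and $k\asymp\log T$. Also $n_0\le\sqrt{NH}$. Hence the number of $i\ge0$ with $n_{i+1}\le N$ is at least
$$\Big\lfloor\frac{\log(N/H)}{2\log(Bk^{d+1})}\Big\rfloor\gg\frac{\log T}{\log\log T}.$$
By Lemma 6, each of the corresponding disjoint intervals $(n_i,n_{i+1}]$ contains more than $k$ elements of $\mathcal N$. Therefore
$$w(x_1)+\dots+w(x_r)\ge\#\mathcal N\gg\frac{(\log T)^2}{\log\log T}.\qquad∎$$

*Proof of Theorem 1.* The constants may now depend, effectively, on the recurrence. Let $\alpha$ be the dominant root. Then
$$u_n=a\alpha^n+O(\rho^n),\qquad a\ne0,\quad0<\rho<|\alpha|.$$
Since $\alpha$ is irrational, it has another conjugate. This conjugate is also a root of the recurrence, so it has smaller modulus. Consequently $\alpha^j$ is irrational for every $j\ge1$.

Take $j=m-n\le\sqrt n$. For large $n$,
$$|\alpha^ju_n-u_m|\ll|\alpha|^j\rho^n\ll(\rho/|\alpha|)^n|u_m|.$$
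The numbers $\xi_1=\alpha^j$ and $\xi_2=-1$ are linearly independent over $\mathbf Q$ and generate a field of bounded degree. Their heights are at most some $h\asymp\sqrt n$. So (1.1) holds for $(x_1,x_2)=(u_n,u_m)$ with $T\asymp\sqrt n$. The Main Theorem and the inequality $w\le(b-1)s$ give the result. ∎

## §3. Proof of Theorems 2 and 3

*Proof of Theorem 2.* Take $\xi_1=\xi$ and $\xi_2=-1$, and fix a bound $h\ge1$ for the height of $\xi$. Since
$$|q\xi-p|\le1\le q^{-1}\max(q,|p|),$$
inequality (1.1) holds with $T=(\log q)/h$. The first assertion follows from the Main Theorem. The second follows because $|q_n\xi-p_n|\le1$ and $q_n\ge2^{(n-1)/2}$. ∎

*Proof of Theorem 3.* Let $\theta_1,\dots,\theta_g$ be numbers of the given form, linearly independent over $\mathbf Q$. Suppose that $\sum\lambda_j\theta_j=0$, with algebraic $\lambda_j$ not all zero. Let $\xi_1,\dots,\xi_r$ be a basis of the additive group generated by the $\lambda_j$. The relation becomes
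$$\xi_1\theta'_1+\dots+\xi_r\theta'_r=0,$$
where the $\theta_i'$ are integer linear combinations of the $\theta_j$. By independence, they are not all zero. Each has the form $\theta_i'=\sum_{n\in\mathcal A}a_{i,n}b^{-n}$, with bounded integers $a_{i,n}$.

For large $N$ put
$$x_i=\sum_{n\in\mathcal A,\ n\le N}a_{i,n}b^{N-n}.$$
Then $x_i=b^N\theta_i'+O(1)$, with a constant independent of $N$. Hence $|\sum\xi_ix_i|\ll1$ and $\max|x_i|\gg b^N$, so (1.1) holds with fixed $h$ and $T\asymp N$. As $w(x_i)\ll\#(\mathcal A\cap[1,N])$, the Main Theorem gives
$$\#(\mathcal A\cap[1,N])\gg\frac{(\log N)^2}{\log\log N}$$
for all large $N$. This contradicts the hypothesis. ∎

## Appendix

The assumption on the dominant root in Theorem 1 can be relaxed if more terms are taken together. We prove the following statement, which covers for instance the sum of $5^n$ and the $n$-th Fibonacci number.

*Let $(u_n)$ be a linear recurrence of integers whose minimal polynomial $\chi$ has degree $r$. Suppose that $\chi$ has two roots $\alpha,\beta$, conjugate over $\mathbf Q$, with $|\beta|<|\alpha|$. Then for all large $n$, with effective constants,*
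$$s(u_n)+\dots+s(u_{n+r-1})\gg\frac{(\log n)^2}{\log\log n}.$$

Let $\pi$ be the minimal polynomial of $\alpha$, of degree $d$. Let $\sum_j\psi_jX^j$ be a nonzero rational multiple of $\chi/\pi$ with integer coefficients, and put
$$v_n=\sum_{j=0}^{r-d}\psi_ju_{n+j}.$$
This is a nonzero recurrence of integers with minimal polynomial $\pi$. So $v_n=\sum_\gamma\lambda_\gamma\gamma^n$, where $\gamma$ runs over the roots of $\pi$. The coefficients $\lambda_\gamma$ are conjugate to one another, hence all nonzero.

Write $\pi(X)/(X-\gamma)=\sum_{i=0}^{d-1}\xi_i(\gamma)X^i$. Then
$$\sum_{i=0}^{d-1}\xi_i(\gamma)\,v_{n+i}=\lambda_\gamma\pi'(\gamma)\gamma^n.$$
Taking $\gamma=\alpha$ shows that $\max_i|v_{n+i}|\gg|\alpha|^n$. Taking $\gamma=\beta$ then gives (1.1) for $v_n,\dots,v_{n+d-1}$, with fixed $h$ and $T\asymp n$.

The coefficient $\xi_i(\beta)$ is a rational polynomial in $\beta$ of degree exactly $d-1-i$, so these coefficients are linearly independent over $\mathbf Q$. The Main Theorem therefore applies. Since $\sum_{i<d}w(v_{n+i})\ll\sum_{j<r}s(u_{n+j})$, the statement follows.
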